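\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Sharp bounds on anomalous oscillations of transient lifetimes near crises}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a chaotic attractor collides with an intertwined basin, the average transient lifetime can grow with the distance from the crisis. Kacperski and Ho\l yst estimated the amplitude $\Delta$ of these anomalous oscillations for one parabola crossing one strip. We solve their overlap model for an arbitrary fractal set of parabolas and a self-similar basin with arbitrary fine structure. Apart from resonant cases we prove that $D(\gamma)\le\Delta\le D(1/2)$, where $\gamma$ is the critical exponent and $D$ is an explicit function of the basin. Both bounds are attained. For a basin with gaps, anomalous oscillations are unavoidable precisely when $\gamma<1$. For self-similar attractors we also establish their period and show that the basin can be reconstructed from the lifetimes.
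\end{abstract}
\maketitle

\noindent PACS: 05.45.-a

\noindent Keywords: Crises; chaotic transients; fractal basin boundaries

\section{Introduction}

A {\it crisis} destroys or enlarges a chaotic attractor as a parameter $p$ passes a critical value $p_c$ \cite{goy83}. Afterwards orbits follow the former attractor for a finite time only, whose average scales as
\begin{equation}
T\sim r^{-\gamma},\qquad r=p-p_c .\label{power}
\end{equation}
Grebogi, Ott and Yorke obtained $\gamma$ for two-dimensional maps by taking $1/T$ proportional to the measure of the part of the attractor that lies in the basin of escape \cite{goy86,gory87}. The fractal structure of this measure adds ``normal'' oscillations to the trend (\ref{power}) \cite{goy86,sog91}.

Kacperski and Ho\l yst \cite{kh} found that an intertwined basin produces {\it anomalous sections}, on which $T$ increases with $r$. They modelled the basin by solid strips shrinking with a ratio $\beta$, and the attractor by one parabola. Keeping a single strip, they obtained the amplitude
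\begin{equation}
\Delta_{KH}=\log\left(\sqrt{\kappa/\beta}+\sqrt{1+\kappa/\beta}\right),\label{kh}
\end{equation}
where $\kappa$ (their $RE$) is the ratio of gap width to strip width and $\log=\log_{10}$. They argued heuristically that (\ref{kh}) is also the maximal amplitude for a fractal attractor. Later work used particular self-similar families of parabolas to calculate the normal oscillations and discuss their coexistence with the anomalous ones \cite{kh2}, and to explain stochastic multiresonance \cite{multi}. To our knowledge no bound valid for a general attractor has been proved. Nor is it known when the other branches of the attractor can erase the anomalous sections.

In this paper we settle both questions within the overlap model, apart from resonances between the attractor and the basin. We find the exact range of amplitudes compatible with a given basin and a given $\gamma$. Its upper end replaces (\ref{kh}), and its lower end is positive precisely when $\gamma<1$. We then show that for self-similar attractors the anomalous sections recur in almost all periods. As in \cite{kh}, the relation between $T$ and the overlap is the starting assumption, and we do not derive it from the dynamics.

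\section{Crisis of a fractal attractor, anomalous oscillations}

First we describe the two colliding sets. Near the point of tangency the basin of escape is $\{(x,y):-y\in E\}$, where $E\subset(0,\infty)$ is any measurable set of positive length with
\begin{equation}
\beta E=E,\qquad 0<\beta<1 .
\end{equation}
An interval $(c,c')$ with $c>0$ that does not meet $E$ is called a {\it gap}. The basin of \cite{kh} is the special case
\begin{equation}
E=\bigcup_{i\in\mathbb Z}(a\beta^i,\beta^i),\qquad a=\frac{\kappa+\beta}{1+\kappa},\label{strips}
\end{equation}
whose gaps are $\beta^i(1,R)$ with $R=a/\beta$.

The attractor consists of the parabolas $y=x^2+s-r$, $s\ge0$, weighted by a finite measure $\nu(ds)$. Differences of curvature and density between the branches are absorbed in $\nu$. Put $N(s)=\nu[0,s]$. Our only general assumption is that the limit
\begin{equation}
\eta=\lim_{s\to0}\frac{\ln N(s)}{\ln s}\in[0,\infty)\label{eta}
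\end{equation}
exists. We call the attractor {\it self-similar with ratio} $\alpha\in(0,1)$ if, in addition, there is a measure $\nu_*\ne0$ such that
\begin{equation}
\alpha^{-k\eta}\int\phi(s/\alpha^k)\,d\nu(s)\to\int\phi\,d\nu_*\qquad(k\to\infty)\label{ss}
\end{equation}
for all continuous $\phi$ with compact support in $[0,\infty)$. This is the usual picture of a heteroclinic crisis, with $\alpha=|\lambda_2|$ and $\alpha^\eta=1/|\lambda_1|$ given by the eigenvalues of a saddle in the attractor \cite{goy86}.

For $\sigma>0$ define the fractional integral of the basin,
\begin{equation}
f_\sigma(x)=\sigma\int_{E\cap(0,x)}(x-u)^{\sigma-1}du ,\label{f}
\end{equation}
with $f_\sigma(x)=0$ for $x\le0$. It is continuous, positive for $x>0$, and satisfies $f_\sigma(\beta x)=\beta^\sigma f_\sigma(x)$. Hence $f_\sigma(x)/x^\sigma$ lies between two positive constants. We write $f=f_{1/2}$. The part of the branch $s$ inside the basin has horizontal length $2f(r-s)$, so the model reads
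\begin{equation}
T(r)=\frac{\rm const}{\mu(r)},\qquad \mu(r)=\int f(r-s)\,d\nu(s).\label{mu}
\end{equation}
Since $C^{-1}\sqrt r\,N(r/2)\le\mu(r)\le C\sqrt r\,N(r)$, the critical exponent is $\gamma=\eta+1/2$ for every basin.

The maximal amplitude of anomalous oscillations is the largest rise of $\log T$ that persists arbitrarily close to the crisis,
\begin{equation}
\Delta=\lim_{\rho\to0}\ \sup_{0<r_1\le r_2<\rho}\log\frac{\mu(r_1)}{\mu(r_2)} .
\end{equation}
We shall compare it with
\begin{equation}
D(\sigma)=\sup_{0<x_1\le x_2}\log\frac{f_\sigma(x_1)}{f_\sigma(x_2)},\label{D}
\end{equation}
which depends on the basin alone.

\section{Amplitude of anomalous oscillations}

\subsection{Upper bound}

Let $\log K=D(1/2)$. Then $f(r_1-s)\le Kf(r_2-s)$ for all $r_1\le r_2$ and all $s$. Integration over $\nu$ gives $\mu(r_1)\le K\mu(r_2)$, that is,
\begin{equation}
\Delta\le D(1/2).\label{upper}
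\end{equation}

\subsection{Lower bound}

Consider the smooth attractor with $N(s)=s^\eta$ near zero. We denote its measure by $d(s^\eta)$; for $\eta=0$ this is a unit mass at $s=0$. Euler's beta integral gives
\begin{equation}
\int f(x-s)\,d(s^\eta)=C_\eta f_\gamma(x),\qquad C_\eta=\frac{\Gamma(\eta+1)\Gamma(3/2)}{\Gamma(\gamma+1)},\label{beta}
\end{equation}
so this attractor has $\Delta=D(\gamma)$. Our aim is to show that other attractors with the same exponent oscillate at least as strongly. The reason is that the smooth measure is a limit of averages of magnified copies of $\nu$. The choice of scales below is a variant of the P\'olya peak argument \cite{ds}.

{\it Step 1.} Let $\phi$ be a finite linear combination of indicator functions of intervals $[0,x]$, $x>0$, with $\int\phi\,d(s^\eta)>0$. We claim that
\begin{equation}
\int\phi(s/t)\,d\nu(s)>0\quad\text{for some arbitrarily small }t>0.\label{claim}
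\end{equation}
Suppose instead that the integral is nonpositive for all $t\le t_0$. For an integer $m\ge2$ put
\[
\zeta=\eta+1/m,\qquad Z(\tau)=\int_\tau^\infty N(t)\,t^{-\zeta-1}dt .
\]
The function $Z$ is decreasing, and by (\ref{eta}) $Z(\tau)=\tau^{-1/m+o(1)}$ as $\tau\to0$. There are arbitrarily small $\tau$ with
\[
Z(\tau/m)\le m^{3/m}Z(m\tau),
\]
for otherwise iteration would give $Z(\tau)\ge{\rm const}\cdot\tau^{-3/(2m)}$. Choose such a $\tau<t_0$, so small that $Z(t_0/m)\le Z(\tau)/m$, and define a positive measure $\nu^{(m)}$ by
\[
\nu^{(m)}[0,x]=\frac1{Z(\tau)}\int_\tau^{t_0}N(tx)\,t^{-\zeta-1}dt
=x^\zeta\,\frac{Z(\tau x)-Z(t_0x)}{Z(\tau)} .
\]
By our supposition $\int\phi\,d\nu^{(m)}\le0$. For $1/m\le x\le m$ the last fraction lies between $m^{-3/m}-1/m$ and $m^{3/m}$. Thus $\nu^{(m)}[0,x]\to x^\eta$ for every $x>0$ as $m\to\infty$. This gives $\int\phi\,d(s^\eta)\le0$, a contradiction.

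{\it Step 2.} Only countably many such $\phi$ have rational coefficients and endpoints. For each of them fix a sequence $t_k$ satisfying (\ref{claim}), with $t_{k+1}\le t_k/e$. We use Weyl's metric theorem: if any two terms of a real sequence $v_k$ differ by at least 1, then $\theta v_k$ is uniformly distributed modulo 1 for almost every $\theta$ \cite{kn}. Take $v_k=\ln t_k$ and $\theta=1/\ln\beta$. Outside a null set of $\beta$, determined by $\nu$ alone, every one of our sequences then has a subsequence along which
\begin{equation}
t_k/\beta^{n_k}\to1\label{near}
\end{equation}
for suitable integers $n_k\to\infty$.

{\it Step 3.} Fix such a $\beta$ and any basin with this ratio. Take $0<x_1\le x_2$ and $0<K<f_\gamma(x_1)/f_\gamma(x_2)$. The function
\[
\psi(s)=f(x_1-s)-Kf(x_2-s)
\]
is continuous and vanishes for $s\ge x_2$, and $\int\psi\,d(s^\eta)>0$ by (\ref{beta}). Fix a rational $L>2x_2$. Choose a rational step function $\phi$ with $\psi-2\epsilon\le\phi\le\psi-\epsilon$ on $[0,L]$ and $\phi=0$ beyond $L$. For small $\epsilon>0$ we have $\int\phi\,d(s^\eta)>0$. By uniform continuity, $\psi(\lambda s)\ge\phi(s)$ for all $s\ge0$ when $\lambda$ is close to 1. Far enough along the subsequence (\ref{near}), with $n=n_k$, we therefore get
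\[
\mu(\beta^nx_1)-K\mu(\beta^nx_2)=\beta^{n/2}\int\psi(s/\beta^n)\,d\nu(s)\ge\beta^{n/2}\int\phi(s/t_k)\,d\nu(s)>0 .
\]
Hence $\Delta\ge\log K$. Taking the supremum over $K$, $x_1$ and $x_2$ gives $\Delta\ge D(\gamma)$.

\subsection{Range of amplitudes}

For $\eta=0$ the two bounds coincide, so let $\eta>0$. Consider the attractor with weights $\alpha^{k\eta}$ at $s=\alpha^k$, $k\ge0$. Fix $0<x_1\le x_2$ and choose $t=\beta^n$ with $\beta\alpha^{k+1/2}<t\le\alpha^{k+1/2}$. For small $\alpha$ the branches with $s\ge\alpha^k$ have not reached the basin at $r=tx_2$. All the others have $s/t\le\alpha^{1/2}/\beta$. Therefore
\[
\mu(tx_j)=t^{1/2}N(\alpha^{k+1})\,[f(x_j)+o(1)]\qquad(\alpha\to0),
\]
uniformly in $k$, and $\Delta\to D(1/2)$. For weights $e^{-\eta k^2}$ at $s=e^{-k^2}$ the same argument has an error that vanishes as $k\to\infty$, so $\Delta=D(1/2)$ exactly.

Finally, take convex combinations of the first of these attractors with the smooth one. For both, $\mu(r)/r^\gamma$ stays between positive constants near $r=0$, so $\Delta$ depends continuously on the mixing weight. All intermediate amplitudes thus occur. We collect the results as follows; the statement on self-similar attractors is proved in Sec.~\ref{period}.

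\begin{theorem}\label{t1}
Consider an attractor satisfying (\ref{eta}), with critical exponent $\gamma$. For all $\beta$ outside a set of measure zero, and every basin with ratio $\beta$,
\begin{equation}
D(\gamma)\le\Delta\le D(1/2).\label{main}
\end{equation}
The upper bound holds for every $\beta$. For a self-similar attractor the lower bound holds whenever $\ln\alpha/\ln\beta$ is irrational. For any basin and any $\gamma\ge1/2$, each value in the interval (\ref{main}) is the amplitude of some attractor with exponent $\gamma$.
\end{theorem}

\subsection{The threshold $\gamma=1$}

For $\gamma\ge1$ the function (\ref{f}) is nondecreasing. Then $D(\gamma)=0$, and the smooth attractor has no anomalous sections at all.

Now let $\gamma<1$ and suppose that the basin has a gap, which we rescale to $(1,R)$. We use Euler's integral
\[
\int_0^1\frac{v^{\gamma-1}(1-v)^{-\gamma}}{z-v}\,dv=\frac{\pi}{\sin\pi\gamma}\,z^{\gamma-1}(z-1)^{-\gamma},\qquad z>1 .
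\]
For $u<1$, the substitution $x=u+(1-u)v$, $z=(R-u)/(1-u)$ turns it into
\[
(R-u)^{\gamma-1}=\int_u^1P(x)(x-u)^{\gamma-1}dx,\qquad
P(x)=\frac{\sin\pi\gamma}{\pi}\,\frac{(R-1)^\gamma}{(1-x)^\gamma(R-x)} .
\]
The kernel $P$ is the one familiar from the generalized arcsine law of renewal theory. Integration over $u\in E\cap(0,1)$ gives
\[
f_\gamma(R)=\int_0^1P(x)f_\gamma(x)\,dx\le\max_{x\le1}f_\gamma(x)\int_0^1P(x)\,dx .
\]
Changing the variable to $v=(1-x)/(R-x)$, we obtain
\begin{equation}
D(\gamma)\ge-\log\left[\frac{\sin\pi\gamma}{\pi}\int_0^{1/R}v^{-\gamma}(1-v)^{\gamma-1}dv\right]>0 .\label{arcsine}
\end{equation}
The last inequality holds because the bracket equals 1 at $R=1$. Thus, outside resonances, {\it a single gap per period forces anomalous oscillations for every attractor with $\gamma<1$}. The bound (\ref{arcsine}) does not depend on the fine structure of either set.

\section{Period of anomalous oscillations}\label{period}

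Let the attractor be self-similar, with $\ln\alpha/\ln\beta$ irrational. Successive periods of the basin then meet the attractor in phases related by an irrational rotation. The same mechanism underlies the theory of sums of Cantor sets \cite{ps}. Put
\[
\nu_t(A)=t^{-\eta}\nu_*(tA),\qquad M_t(x)=\int f(x-s)\,d\nu_t(s).
\]
By (\ref{ss}), $\nu_{\alpha t}=\nu_t$, so $M_t(x)$ is periodic in $\ln t$. It is also jointly continuous. Write $\beta^n=\alpha^kw$ with $\alpha<w\le1$ and apply (\ref{ss}) to the equicontinuous family $s\mapsto f(x-s/w)$. This gives
\begin{equation}
\beta^{-n\gamma}\mu(\beta^nx)=M_{\beta^n}(x)+o(1),\label{lim}
\end{equation}
uniformly for bounded $x$.

Let $\langle\cdot\rangle$ denote the average over one period of $\ln t$. We have
\[
\langle\nu_t[0,s]\rangle=s^\eta\,\langle(ts)^{-\eta}\nu_*[0,ts]\rangle=A_*s^\eta
\]
with a constant $A_*>0$. Hence $\langle M_t(x)\rangle=A_*C_\eta f_\gamma(x)$ by (\ref{beta}). Since $n\ln\beta$ is uniformly distributed modulo $\ln\alpha$, we arrive at the following result.

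\begin{theorem}\label{t2}
For a self-similar attractor with $\ln\alpha/\ln\beta$ irrational and for every $x>0$,
\begin{equation}
\lim_{n\to\infty}\frac1n\sum_{k=1}^n\frac{\beta^{-k\gamma}}{T(\beta^kx)}={\rm const}\cdot f_\gamma(x).\label{fold}
\end{equation}
\end{theorem}

If $\mu(\beta^kx_1)\le K\mu(\beta^kx_2)$ for all large $k$, then (\ref{fold}) implies $f_\gamma(x_1)\le Kf_\gamma(x_2)$. So $\Delta\ge D(\gamma)$, which completes the proof of Theorem~\ref{t1}. For $\gamma<1$ Abel's inversion formula gives
\begin{equation}
|E\cap(0,x)|=\frac{\sin\pi\gamma}{\pi\gamma}\int_0^x\frac{f_\gamma(v)}{(x-v)^\gamma}\,dv .\label{abel}
\end{equation}
The derivative of the left side is the indicator function of $E$ almost everywhere, and this fixes the constant in (\ref{fold}). The lifetimes therefore determine the whole basin, up to a null set.

An average does not tell us how often anomalous sections appear. To find this, fix a gap $(c,c')$ and assume that:
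\begin{enumerate}
\item[(i)] $E\cap(\beta,1]$ is, up to a null set, a union of disjoint intervals whose lengths satisfy $\sum\sqrt\ell<\infty$;
\item[(ii)] there is a set $E'=\beta E'\subset(0,\infty)$ of positive length such that, for small $v>0$, $c-v\in E$ if and only if $v\in E'$.
\end{enumerate}
Condition (i) holds if the basin boundary within one period has box dimension below $3/2$. Condition (ii) holds if the gap follows a solid strip. It also describes a gap whose edge is a preimage of the line on which the strips accumulate. The basin (\ref{strips}) satisfies both.

\begin{theorem}\label{t3}
Under the assumptions of Theorem~\ref{t2}, let $1/2<\gamma<1$ and let (i) and (ii) hold. Then for a set of integers $n$ of density one there is an $r\in\beta^n(c,c']$ with $T(r)>T(\beta^nc)$.
\end{theorem}

To prove this we consider the strips one at a time. For an interval $J=(c-v-\ell,c-v)$ let
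\[
f_J(x)=\frac12\int_J(x-u)_+^{-1/2}du,\qquad
w_J(t,h)=\int[f_J(c+h-s)-f_J(c-s)]\,d\nu_t(s).
\]
The function $f_J$ rises to $\sqrt\ell$ and then decays to zero, so $\int|f_J(x+h)-f_J(x)|\,dx\le2h\sqrt\ell$. Also $|f_J'(x)|\le\sqrt\ell/v$ for $x\ge c-v/2$. The averaged measure has the decreasing density $A_*\eta s^{\eta-1}$. Using the first estimate for $s>v/2$ and the second for $s\le v/2$, we get
\begin{equation}
\langle|w_J(t,h)|\rangle\le Ch\sqrt\ell\;v^{\eta-1}.\label{one}
\end{equation}

Cut the strips of $c-E'$ and of $E\cap(0,c)$ at the points $c-\beta^j$, and let $W_t(h)$ be the sum of $w_J$ over the strips of $c-E'$. Choose $\delta=\beta^{j_0}<c$ so that (ii) holds for $v\le\delta$.

The strips within distance $\delta$ of $c$ are common to both sets. Their sum converges absolutely, since their functions $f_J$ add up to at most $\sqrt\delta$ and vanish to the left of $c-\delta$. The strips of $c-E'$ with $\beta^{j+1}\le v<\beta^j$ have $\sum\sqrt\ell={\rm const}\cdot\beta^{j/2}$. By (\ref{one}) their mean absolute contribution is at most $Ch\beta^{j(\gamma-1)}$, which is summable over $j<j_0$ because $\gamma<1$. The remaining strips of $E\cap(0,c)$ have $v\ge\delta$ and a finite $\sum\sqrt\ell$, so they contribute $O(h)$ as well. Thus $W_t(h)$ is integrable over a period, and for $0<h<c'-c$
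\begin{equation}
M_t(c+h)-M_t(c)=W_t(h)+\rho_t(h),\qquad\langle|\rho_t(h)|\rangle\le Ch .\label{split}
\end{equation}

The invariance $\beta E'=E'$ gives $W_t(\beta^m)=\beta^{m\gamma}W_{t\beta^m}(1)$. By (\ref{beta}), applied to each strip,
\[
\langle W_t(1)\rangle=A_*C_\eta\gamma\int_{E'}\left[(1+v)^{\gamma-1}-v^{\gamma-1}\right]dv<0 .
\]
The irrational rotation is ergodic. By Birkhoff's theorem, for almost every $t$ the averages of $W_{t\beta^m}(1)$ over $m$ converge to this negative number. Moreover, $\sum_m\beta^{-m\gamma}\langle|\rho_t(\beta^m)|\rangle<\infty$, so $\beta^{-m\gamma}\rho_t(\beta^m)\to0$ for almost every $t$. It follows from (\ref{split}) that, for almost every $t$, we have $M_t(c+\beta^m)<M_t(c)$ for infinitely many $m$.

The continuous periodic function
\[
q(t)=M_t(c)-\min_{c\le x\le c'}M_t(x)
\]
is therefore positive almost everywhere. By uniform distribution, the upper density of those $n$ with $q(\beta^n)\le\epsilon$ tends to zero with $\epsilon$. For all other large $n$, (\ref{lim}) gives the required rise of $T$. This proves Theorem~\ref{t3}.

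\section{Examples: spin map and H\'enon map}

For the basin (\ref{strips}) both bounds can be evaluated exactly. Let $\sigma<1$. Inside a gap, $f_\sigma$ is strictly decreasing by (\ref{f}). Inside a strip it equals $x^\sigma$ minus the contributions of the earlier gaps. Each of these decreases with $x$, so $f_\sigma$ is strictly increasing there. The maxima thus lie at $\beta^i$ and the minima at $\beta^iR$, and both grow by the factor $\beta^{-\sigma}$ from one period to the next. Up to scaling by $\beta$, the supremum (\ref{D}) is attained only at $(x_1,x_2)=(1,R)$, and
\begin{equation}
D(\sigma)=\log\frac{\sum_{i\ge0}\left[(1-a\beta^i)^\sigma-(1-\beta^i)^\sigma\right]}{\sum_{i\ge0}\left[(R-a\beta^i)^\sigma-(R-\beta^i)^\sigma\right]} .\label{series}
\end{equation}

At $\sigma=1/2$ the terms $i=0$ reproduce (\ref{kh}). The ratio of the kernels, $[(R-u)/(1-u)]^{1-\sigma}$, increases with $u$, so every further strip has a smaller ratio than the first. Hence
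\[
\Delta\le D(1/2)<\Delta_{KH}.
\]
For solid strips, (\ref{kh}) is therefore a valid bound for all attractors, but none attains it.

Table~\ref{tab} compares (\ref{series}) with the amplitudes published in \cite{kh} for four crises of a kicked spin map and one of the H\'enon map. The series converge geometrically, and a few terms give the digits shown.

\begin{table}[h]
\begin{tabular}{l|cc|cc|cc}
 & $\beta$ & $\kappa$ & $\Delta_{av}$ & $\Delta_{max}$ & $\Delta_{KH}$ & $D(1/2)$\\ \hline
spin & 0.125 & 0.5 & 0.502 & 0.63 & 0.627 & 0.599\\
spin & 0.08 & 0.95 & 0.7 & 0.8 & 0.847 & 0.826\\
spin & 0.16 & 0.15 & 0.325 & 0.37 & 0.373 & 0.347\\
spin & 0.124 & 0.077 & 0.26 & 0.31 & 0.314 & 0.297\\
H\'enon & 0.107 & 0.0167 & 0.1 & 0.16 & 0.168 & 0.159
\end{tabular}
\caption{Average and maximal observed amplitudes and the sharp upper bound (\ref{series}). All columns but the last are quoted from \cite{kh}.}\label{tab}
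\end{table}

The average amplitudes all lie below the bound, and the maximal ones lie within about $0.03$ of it. For three spin crises the reported maximum is above the bound by $0.01$--$0.03$. By Theorem~\ref{t1}, no arrangement of branches can cause this excess. It must come from measurement error, from fine structure of the strips, or from corrections to the model (\ref{mu}).

For the first crisis $\gamma\approx0.77$ \cite{kh}. In the absence of resonance, solid strips give $0.25\lesssim\Delta\lesssim0.60$. The bound (\ref{arcsine}) gives $\Delta\gtrsim0.15$ whatever the strips contain.

The basin (\ref{strips}) also shows that resonances must be excluded from the lower bound. Let $1/2<\gamma<1$, $R\ge2$ and $\beta^\eta<1/2$. Add to the smooth attractor the weights $\epsilon\beta^{k\eta}$ at $s=(R-1)\beta^k$. For small $r$ the overlap is $C_\eta f_\gamma+\epsilon g$, where
\[
g(x)=\sum_{k\in\mathbb Z}\beta^{k\eta}f\big(x-(R-1)\beta^k\big),\qquad
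g(1)\le\frac{\beta^\eta}{1-\beta^\eta}f(1)<f(1)\le g(R).
\]
The function $g$ is continuous and scales like $f_\gamma$. For $(x_1,x_2)$ near $(1,R)$ we have $g(x_1)<g(x_2)$, so the added term pushes the ratio of overlaps strictly below $10^{D(\gamma)}$. Away from this pair and its scaled copies, the ratio was already below that value by a fixed margin. Thus $\Delta<D(\gamma)$ for small $\epsilon>0$.

\section{Discussion and summary}

In a real map the strips are curved and the branches are not exact parabolas. Such corrections are harmless when $\partial E$ has zero length and $N(2s)\le CN(s)$. Suppose that they change the weights by a factor $1+o(1)$, and affect membership in the basin only at depths $-y$ within $o(r)$ of $\partial E$. These depths form a set of length $o(r)$, which meets each parabola in a horizontal length $o(\sqrt r)$. The error in $\mu$ is then $N(2r)\,o(\sqrt r)=o(\mu)$. It alters neither the bounds (\ref{main}) nor Theorems~\ref{t2} and \ref{t3}.

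The proof of (\ref{main}) also works with any $f_\sigma$ in place of $f$, and gives $D(\gamma)\le\Delta\le D(\sigma)$ with $\gamma=\eta+\sigma$. Branches that are $m$-dimensional paraboloids have $\sigma=m/2$. In this geometry an attractor with two or more unstable directions has no anomalous sections.

Two questions remain open. One is the smallest possible amplitude at resonance. The other is the derivation of (\ref{mu}) for the spin and H\'enon maps themselves.

To summarize, we have determined the full range of anomalous amplitudes in the overlap model. Outside resonances, strongly separated branches give the largest amplitude and a smooth distribution of branches gives the smallest. The anomalous sections produced by a gap cannot be erased when $\gamma<1$, and can be when $\gamma\ge1$. For a self-similar attractor with $\gamma<1$, averaging the escape rate over periods removes its fine structure and leaves a curve from which the basin can be recovered.

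\end{document}
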